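\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}_3}
\newcommand{\g}{\mathfrak{G}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\title{Censuses of flow-critical canvases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Arnad\'ottir et al.\ showed that if the tip of a non-trivial tame flow-critical canvas has degree $k$, then all other degrees are at most $k-2$. We strengthen this to $\sum 22^{\deg(v)}\le 22^{k-2}$, where the sum is over the non-tip vertices of degree other than four. This proves their conjecture that the number of such vertices is bounded in terms of $k$. We also settle their other two conjectures on the degrees in these canvases. As an application, a large $n$-vertex flow-critical graph in which at most one degree exceeds six has at most $3n-\Omega(n/\log n)$ edges. The best previous bound was $3n-7$.
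\end{abstract}

\tableofcontents

\section{Introduction}
We review earlier work in Subsection~\ref{sub:back} and state our theorems in Subsection~\ref{sub:res}. Subsection~\ref{sub:out} says where each proof can be found.

\subsection{Background and context}\label{sub:back}
Our graphs have no loops but may have parallel edges, and logarithms are binary. We regard a \emph{nowhere-zero $3$-flow} as an orientation in which the outdegree and indegree of each vertex agree modulo $3$. Tutte conjectured that $4$-edge-connectivity guarantees such a flow. Thomassen~\cite{T} proved that $8$-edge-connectivity does, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} lowered this to $6$.

One way to approach the conjecture is to study minimal obstructions. A connected graph with no nowhere-zero $3$-flow is \emph{connected-flow-critical} if contracting any edge creates one. It is \emph{flow-critical} if identifying any two vertices does. Li, Ma, Shi, Wang and Wu proved an upper bound of $4n-10$ on the number of edges of these graphs and proposed the following sharp bound.

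\begin{conjecture}[Li et al.~\cite{Li}]\label{conj:li}
A connected-flow-critical graph with $n\ge7$ vertices has at most $3n-8$ edges.
\end{conjecture}

\'Arnad\'ottir, Dvo\v{r}\'ak, Lidick\'y, Moore, Smith-Roberge and \v{S}\'amal~\cite[Theorem 1.6]{A} obtained $3n-5$ for flow-critical graphs in which at most one degree exceeds six. Building on a method of Alon, Buci\'c and Davies, Jafari recently came within one edge of the conjecture. To state his result, call $\beta:V(G)\to\Z$ a \emph{boundary} if its values sum to zero. A \emph{flow} in $(G,\beta)$ is an orientation in which outdegree minus indegree is congruent to $\beta$ at every vertex. A graph is \emph{$\Z$-connected} if it has a flow for every boundary. It is \emph{$\Z$-reduced} if no subgraph with at least two vertices is $\Z$-connected.

\begin{theorem}[Jafari~\cite{J}]\label{thm:jaf}
A $\Z$-reduced graph on $n$ vertices is simple. It has at most $3n-6$ edges if $n\ge3$, and at most $3n-7$ edges if $n\ge5$.
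\end{theorem}

The main results of~\cite{A} concern a finer question: what can prevent an orientation of the edges at one vertex from extending to a flow? We recall their terminology.

\begin{definition}
A \emph{canvas} $\g=(G,\beta,z)$ consists of a graph, a boundary, and a vertex $z$ called the \emph{tip}. The other vertices are \emph{inner}, and $I(\g)$ is the set of them. A \emph{tip preflow} is an orientation of the edges at $z$ that meets the flow condition at $z$. A \emph{contraction} of $\g$ is obtained from a partition of $I(\g)$ by identifying each part to one vertex, adding up the boundary values, and deleting loops. It is \emph{proper} if some part has at least two vertices.

The canvas is \emph{$\psi$-critical} if the tip preflow $\psi$ extends to a flow in every proper contraction but not in $\g$. It is \emph{flow-critical} if for each proper contraction, some tip preflow extends in that contraction but not in $\g$.
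\end{definition}

\begin{definition}
An inner vertex $v$ is \emph{tame} if $\deg(v)\ge6$, or $\deg(v)=5$ and $\beta(v)\ne0$, or $\deg(v)=4$ and $\beta(v)=0$. It is \emph{heavy} if $\deg(v)\ge5$. A canvas is \emph{tame} if all its inner vertices are, and its \emph{census} $C(\g)$ is the multiset of degrees of its heavy vertices. We call a canvas \emph{good} if it is tame, flow-critical, and has at least two inner vertices.
\end{definition}

Tameness is the condition $\deg(v)\ge4+|\tau(v)|$ of~\cite{A,LTWZ}, written out. The good canvases are the non-trivial tame flow-critical canvases of~\cite{A}.\footnote{In~\cite{A}, a boundary must sum to zero on each component. This is automatic for a good canvas. If $G-z$ has an edge, then contracting it gives a canvas with a flow. Otherwise $G$ is connected by tameness.}

\begin{theorem}[{\'Arnad\'ottir et al.~\cite[Theorems 1.15 and 1.21]{A}}]\label{thm:old}
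In a good canvas, each inner vertex has degree at most $\deg(z)-2$. If one of them attains this bound, then no other inner vertex is heavy.
\end{theorem}

Even for $\deg(z)=6$, there can be arbitrarily many vertices of degree four. \'Arnad\'ottir et al.\ conjectured that the census is nevertheless bounded by a function of $\deg(z)$ \cite[Conjecture 1.24]{A}. Their results leave this open for every $\deg(z)\ge8$. The edge count in Theorem~\ref{thm:jaf} does not settle it, since it puts no limit on the number of vertices of degree five or six.

\subsection{Results}\label{sub:res}
Our main theorem proves that conjecture, in a form that contains both assertions of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
Every good canvas $\g$ satisfies
$$\sum_{d\in C(\g)}22^{d}\le 22^{\deg(z)-2}.$$
In particular, $\sum_{d\in C(\g)}d\le5\cdot22^{\deg(z)-7}$.
\end{theorem}

We also determine the census when some degree is one below the maximum possible. This proves \cite[Conjecture 6.7]{A}.

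\begin{theorem}\label{thm:three}
If a good canvas with $k=\deg(z)\ge8$ has an inner vertex of degree $k-3$, then its census is $\{k-3,5\}$ or $\{k-3,5,5,5\}$.
\end{theorem}

Hence for $k=8$ the census is $\emptyset$, $\{6\}$, $\{5,5\}$ or $\{5,5,5,5\}$. The remaining conjecture on censuses, \cite[Conjecture 1.23]{A}, asserts that $\sum_{d\in C(\g)}(d-6)\le\deg(z)-8$. We deduce a stronger inequality from Theorem~\ref{thm:jaf}. For $b\ge1$, let $h(b)=\min\{3,\lceil\log b\rceil\}$.

\begin{theorem}\label{thm:sum}
If a good canvas $\g$ has $b\ge1$ heavy vertices, then
$$\sum_{d\in C(\g)}(d-6)\le\deg(z)-8-2h(b).$$
\end{theorem}

An empty census forces $\deg(z)$ to be even, so the conjectured inequality holds for all good canvases with $\deg(z)\ge7$. The case $\deg(z)=6$ has to be excluded, as there it reads $0\le-2$.

Finally, we obtain two density bounds that go beyond Theorem~\ref{thm:jaf}. The second applies to the graphs in the density theorem of~\cite{A}, and replaces the additive constant by an almost linear term.

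\begin{theorem}\label{thm:dens}
Let $G$ be a connected-flow-critical graph with $n\ge7$ vertices, of which $n_4$ have degree four.
\begin{itemize}
\item[(a)] We have $|E(G)|\le3n-n_4-4-h(n-n_4)$. In particular, Conjecture~\ref{conj:li} holds if $n_4\ge1$.
\item[(b)] If at most one vertex has degree greater than six, then
$$|E(G)|\le3n-\frac{n}{2050\log n}.$$
\end{itemize}
\end{theorem}

Part (b) fails if three large degrees are allowed, because $K_{3,n-3}$ with one edge added in the small side is connected-flow-critical~\cite{Li}. We do not prove Conjecture~\ref{conj:li} in full.

Our basic operations, splitting off pairs of edges and deleting suitably directed edges, come from~\cite{T,LTWZ}. From the generation theorems of~\cite{A} we take the idea of passing to a critical contraction after each operation and treating the contracted sets as smaller canvases. The obstacle met there is that deleting an edge changes the census, and this may happen arbitrarily often before the degree of the tip drops. We overcome it by showing that if the degree of the tip cannot be lowered at once, then an edge at the tip can be moved to any chosen neighbour of its end. We move it along a shortest path until it meets another edge at the tip or a vertex of degree at least six. The path is short enough that about half of the census, suitably weighted, survives.

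\subsection{Outline of paper}\label{sub:out}
Section~\ref{sec:pre} sets up the operations. Theorems~\ref{thm:main} and~\ref{thm:three} are proved in Sections~\ref{sec:main} and~\ref{sec:three}, which do not use Theorem~\ref{thm:jaf}. Theorem~\ref{thm:sum} is proved in Section~\ref{sec:sum}, and Theorem~\ref{thm:dens} in Section~\ref{sec:dens}.

\section{Preliminaries}\label{sec:pre}

\subsection{Preliminaries on good canvases}
For $A\subseteq I(\g)$, let $\deg(A)$ be the number of edges with exactly one end in $A$, and let $\beta(A)=\sum_{v\in A}\beta(v)$. The \emph{restriction} $\g\restriction A$ is obtained by identifying all vertices outside $A$ with the tip. Its tip has degree $\deg(A)$.

\begin{lemma}[{\cite[Section 2]{A}}]\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(a)] If a tip preflow $\psi$ does not extend, then the canvas has a $\psi$-critical contraction. A $\psi$-critical canvas is flow-critical and has at least two inner vertices.
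\item[(b)] In a good canvas, some tip preflow does not extend, $G-z$ is simple, and the restriction to any set of at least two inner vertices is good.
\item[(c)] If a good canvas is $\psi$-critical and has at least three inner vertices, then $G-z$ is $2$-connected.
\end{itemize}
\end{lemma}

Contracting a $\Z$-connected subgraph of $G-z$ does not change which tip preflows extend. So in a good canvas, $G-z$ is $\Z$-reduced. Applying Theorem~\ref{thm:old} to a restriction, and using parity, gives the following.

\begin{observation}\label{obs:cut}
Let $A$ be a set of at least two inner vertices of a good canvas, and let $u\in A$. Then $\deg(A)\ge\deg(u)+2\ge6$. If $A\setminus\{u\}$ contains a heavy vertex, then $\deg(A)\ge\deg(u)+3$. If $\deg(A)=6$, then $A$ has no heavy vertex and $\beta(A)=0$. If $\deg(A)=7$, then $A$ has exactly one heavy vertex, which has degree five, and $\beta(A)\ne0$.
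\end{observation}

\subsection{Preliminaries on reducts}
The next definition collects the properties of our operations that the proofs use. We write $\deg$ for degrees in $\g$ and $\deg_1$ for degrees in $\g_1$.

\begin{definition}
A \emph{reduct} of a good canvas $\g$ is a tame canvas $\g_1$ with tip $z$, equipped with a tip preflow $\psi_1$ that does not extend, such that:
\begin{itemize}
\item[(R1)] $I(\g_1)$ is $I(\g)$ or $I(\g)\setminus\{v\}$ for some $v$, and $\deg_1(u)\le\deg(u)$ for every vertex $u$ of $\g_1$, including $z$;
\item[(R2)] every $P\subseteq I(\g_1)$ with $|P|\ge2$ has a \emph{lift} $P^*$, equal to $P$ or to $P\cup\{v\}$, with $\deg(P^*)\le\deg_1(P)+2$;
\item[(R3)] contracting any such $P$ in $\g_1$ gives a tame vertex.
\end{itemize}
A \emph{core} of $\g_1$ is a $\psi_1$-critical contraction of it.
\end{definition}

If all inner vertices of $\g$ are heavy, then (R3) follows from (R2), since Observation~\ref{obs:cut} gives $\deg_1(P)\ge8-2=6$.

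Every core is good by (R3) and Lemma~\ref{lem:basic}(a). Suppose a part $P$ with $|P|\ge2$ is contracted to the vertex $p$ of a core. There is another part, so $P^*\ne I(\g)$. Moreover, Observation~\ref{obs:cut} gives
\begin{equation}\label{eq:lift}
\deg(u)\le\deg(P^*)-2\le\deg(p)\qquad\text{for all }u\in P.
\end{equation}

To \emph{split off} two edges $uv$ and $vw$ with $u\ne w$ is to replace them by an edge $uw$. If $u=z$, the new edge inherits the direction given by the preflow. Whenever we remove a vertex $v$ below, it has at least $\ell(P):=\deg(P)-\deg_1(P)$ edges to each set $P\subseteq I(\g_1)$. Hence
\begin{equation}\label{eq:loss}
\deg(P)=\deg_1(P)+\ell(P),\qquad \deg(P\cup\{v\})\le\deg_1(P)+\deg(v)-\ell(P).
\end{equation}

A good canvas is \emph{clean} if all its inner vertices are heavy and it is $\psi$-critical for some $\psi$. An inner vertex is \emph{plain} if it has degree six, boundary zero, and no edge to $z$.

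\begin{lemma}\label{lem:split}
Let $\g$ be a good canvas with at least two heavy vertices.
\begin{itemize}
\item[(a)] If $\g$ is not clean, then it has a reduct whose cores have fewer vertices than $\g$. This reduct is $\g$ itself, or is obtained by splitting off the edges at a vertex of degree four in pairs and deleting that vertex.
\item[(b)] If $\g$ is clean and $v$ is plain, then splitting off the edges at $v$ in any three pairs and deleting $v$ gives a reduct.
\end{itemize}
In both cases, every remaining vertex keeps its degree and boundary value.
\end{lemma}
\begin{proof}
Let $\psi$ be a tip preflow that does not extend. It still does not extend after splitting off at a vertex of boundary zero. If $\g$ is not $\psi$-critical, then (a) holds with $\g_1=\g$. Otherwise, in (a) there is a vertex $v$ of degree four. By Lemma~\ref{lem:basic}(c), at most two of its edges go to $z$, so we can pair its edges without pairing two edges at $z$.

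In both (a) and (b), $\ell(P)$ is twice the number of pairs with both ends in $P$. It is therefore even, and (R2) follows from~\eqref{eq:loss}. It remains to check (R3) in (a). If $\deg_1(P)\le5$, then parity gives $\deg(P^*)=\deg_1(P)+2\in\{6,7\}$. Since $\beta(P)=\beta(P^*)$, Observation~\ref{obs:cut} shows that the contracted vertex is tame.
\end{proof}

To \emph{fix} an arc from $u$ to $w$, delete it, subtract $1$ from $\beta(u)$, and add $1$ to $\beta(w)$. A tame heavy vertex is a \emph{giver} if it stays tame when an outgoing arc is fixed, and a \emph{taker} if it stays tame when an incoming arc is fixed. These are variants of the out-friendly and in-friendly vertices of~\cite{A}.

A tame heavy vertex fails to be a taker exactly when it has degree five and boundary $1$, or degree six and boundary $-1$. In both cases it is a giver. Reversing all arcs and negating $\beta$ exchanges the two notions, and this is what we mean by ``symmetry'' below.

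For the rest of this section, let $\g$ be a good canvas whose inner vertices are all heavy, and let $\psi$ be a tip preflow that does not extend. Fixing one arc, directed according to $\psi$ if it is at $z$, gives a reduct provided its inner ends stay tame. To \emph{eliminate} a neighbour $v$ of $z$, we do the following.
\begin{enumerate}
\item Optionally, split off one pair of edges of $G-z$ at $v$.
\item Direct the other edges of $G-z$ at $v$ so that, together with $\psi$, the flow condition holds at $v$.
\item Identify $v$ with $z$, so that these arcs become part of the tip preflow.
\item Fix some of these arcs, each of which enters a taker or leaves a giver. The others are \emph{kept}.
\end{enumerate}
We never keep more arcs than there were edges between $v$ and $z$.

\begin{lemma}\label{lem:elim}
Eliminating $v$ gives a tame canvas that satisfies (R1) and whose tip preflow does not extend. If $\deg(v)=5$, it is a reduct. If $\deg(v)=6$, then every set $P$ of at least two inner vertices has $\deg_1(P)\ge6$, and has a lift unless $\ell(P)=3$.
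\end{lemma}
\begin{proof}
The canvas is tame because the inner neighbours of $v$ are distinct. An extension of its preflow would give an extension of $\psi$. Here $\ell(P)$ is the number of fixed arcs with an end in $P$, plus two if both ends of the split pair are in $P$. So the claims about lifts follow from~\eqref{eq:loss}. If $\deg(v)=6$ and $\ell(P)=3$, then Observation~\ref{obs:cut} gives $\deg(P\cup\{v\})\ge9$, and thus $\deg_1(P)\ge6$.
\end{proof}

\section{Bounding the censuses: Proving Theorem~\ref{thm:main}}\label{sec:main}
Let $g(4)=0$ and $g(d)=22^{d-5}$ for $d\ge5$. The \emph{weight} of a set $A$ of inner vertices is $W(A)=\sum_{v\in A}g(\deg(v))$, and $W(\g)$ denotes the weight of $I(\g)$. We prove by induction on $k$ that $W(\g)\le g(k-2)$ for every good canvas with tip degree $k$.

Theorem~\ref{thm:old} covers $k\le7$, as well as all canvases with an inner vertex of degree $k-2$. So fix $k\ge8$ and put $M=g(k-3)$. Let $\KK$ be the class of good canvases with tip degree at most $k$ and all inner degrees at most $k-3$. We must show that $W(\g)\le22M$ for $\g\in\KK$.

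Each inner vertex of a canvas in $\KK$ has weight at most $M$. The induction hypothesis, applied to a restriction, gives
\begin{equation}\label{eq:ind}
W(A)\le g(\deg(A)-2)\le M\qquad\text{if $|A|\ge2$ and $\deg(A)<k$.}
\end{equation}
In particular, a member of $\KK$ of weight greater than $M$ has tip degree $k$. The following parameter measures how far an edge at the tip will have to be moved.

\begin{definition}
A \emph{link} is a set $X$ of heavy vertices inducing a connected subgraph, such that either at least two edges join $z$ to $X$, or one edge does and $X$ contains a vertex of degree at least six. Let $\lambda(\g)$ be the minimum size of a link, or $\infty$ if there is none.
\end{definition}

\subsection{Step 1: It suffices to consider clean canvases}

\begin{lemma}\label{lem:weight}
Let $\g_1$ be a reduct of $\g\in\KK$, and let $\g'$ be a core of $\g_1$. Then one of the following holds:
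\begin{itemize}
\item[(a)] $\g'\in\KK$, $W(\g')\ge W(\g_1)$ and $\lambda(\g')\le\lambda(\g_1)$; or
\item[(b)] some set $A\subsetneq I(\g)$ with $|A|\ge2$ and $\deg(A)\le k$ contains all heavy vertices of $\g_1$.
\end{itemize}
Moreover, if $\deg_1(z)<k$, then $W(\g_1)\le M$.
\end{lemma}
\begin{proof}
Suppose that $\g'\in\KK$. If a part $P$ with $|P|\ge2$ is contracted to $p$, then $\deg(P^*)\le k-1$. By~\eqref{eq:lift} and~\eqref{eq:ind}, the weight of $P$ in $\g$, and hence also in $\g_1$, is at most $g(\deg(p))$. Summing over the parts gives $W(\g_1)\le W(\g')$. By~\eqref{eq:lift}, the image of a link is a link. Thus (a) holds.

Otherwise, Theorem~\ref{thm:old} shows that $\g'$ has tip degree $k$ and a single heavy vertex, of degree $k-2$. Its part $P$ is not a singleton, and by~\eqref{eq:lift} it contains all heavy vertices of $\g_1$. So (b) holds with $A=P^*$.

If $\deg_1(z)<k$, we are in the first case, and $W(\g')\le M$ by induction.
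\end{proof}

\begin{lemma}\label{lem:clean}
If $\g\in\KK$ and $W(\g)>M$, then some clean $\g'\in\KK$ satisfies $W(\g')\ge W(\g)$ and $\lambda(\g')\le\lambda(\g)$.
\end{lemma}
\begin{proof}
There are at least two heavy vertices. If $\g$ is not clean, take the reduct from Lemma~\ref{lem:split}(a). It has the same weight as $\g$, and every link of $\g$ is a link in it. Apply Lemma~\ref{lem:weight}, and pass to the core in case (a) or to $\g\restriction A$ in case (b). We obtain a member of $\KK$ with fewer vertices, no smaller weight, and no larger $\lambda$. Now repeat.
\end{proof}

\subsection{Step 2: Proper subsets with small cuts have small weight}

\begin{lemma}\label{lem:proper}
If $\g\in\KK$ is clean, $A\subsetneq I(\g)$ and $\deg(A)\le k$, then $W(A)\le2M$.
\end{lemma}
\begin{proof}
Let $\g$ be $\psi$-critical, and suppose that $W(A)>2M$. Then $|A|\ge3$, and by~\eqref{eq:ind} every set of inner vertices containing $A$ has degree at least $k$. In particular, $\deg(A)=\deg(z)=k$. By Lemma~\ref{lem:basic}(c), there is an edge $e=uv$ with $u\in I(\g)\setminus A$ and $v\in A$. By symmetry, we may assume that $v$ is a taker. Let $\g/A$ be obtained by contracting $A$ to a vertex $a$.

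\begin{claim*}
The preflow $\psi$ extends to a flow in $\g/A$ that directs $e$ towards $a$.
\end{claim*}
\begin{proof}[Proof of claim]
Suppose not. In $\g/A$, replace $e$ by an arc from $u$ to $z$, add $1$ to $\beta(a)$, and subtract $1$ from $\beta(z)$. The resulting tip preflow $\psi'$ does not extend. Let $\g'$ be a $\psi'$-critical contraction.

The inner vertices of $\g'$ correspond to subsets of $I(\g)$. The one containing $A$ has degree at least $k-1\ge7$. Each of the others has the same degree and boundary value as the corresponding set in $\g$, so it is tame and heavy. Thus $\g'$ is good, has tip degree $k+1$, and has a vertex of degree at least $k-1$ together with another heavy vertex. This contradicts Theorem~\ref{thm:old}.
\end{proof}

The flow from the claim induces a tip preflow of $\g\restriction A\in\KK$. This preflow does not extend, since otherwise $\psi$ would extend in $\g$. It directs $e$ into the taker $v$, so fixing $e$ gives a reduct of $\g\restriction A$ with tip degree $k-1$. By Lemma~\ref{lem:weight}, the reduct has weight at most $M$. Only $v$ has lost weight, so $W(A)\le2M$, a contradiction.
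\end{proof}

\subsection{Step 3: The neighbours of the tip have degree five}

\begin{lemma}\label{lem:local}
Let $\g\in\KK$ be clean and $\psi$-critical, with $W(\g)>7M$. Then each neighbour $v$ of $z$ has degree five and exactly one edge to $z$. Up to symmetry, this edge enters $v$, we have $\beta(v)=1$, one inner neighbour of $v$ is a taker, and the other three are givers.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weight}, we have a contradiction whenever we find a reduct with tip degree $k-1$ in which at most six inner vertices were removed or changed degree.

By symmetry, some arc of $\psi$ enters $v$. If $v$ is a taker, then fixing this arc gives such a reduct. So $v$ is a giver and not a taker. For the same reason, no arc of $\psi$ leaves $v$. Let $t$ be the number of arcs from $z$ to $v$.

Suppose first that $\deg(v)=6$ and $\beta(v)=-1$. If $t\ge2$, replace two arcs from $z$ to $v$ by one arc from $v$ to $z$, leaving $\beta$ unchanged. This gives a reduct with tip degree $k-1$, a contradiction. Hence $t=1$. Among the five inner neighbours of $v$, there are three takers or three givers. Eliminate $v$ by directing the edges to these three all outwards or all inwards accordingly, fixing them, and splitting off the other two edges.

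Let $\g_1$ be the result, and let $\g'$ be a contraction of $\g_1$ that is critical for its preflow. By Lemma~\ref{lem:elim}, $\g'$ is good. Its tip degree is $k-1$, so $W(\g')\le M$ and every part $P$ has $\deg_1(P)\le k-3$. As in Lemma~\ref{lem:weight}, the singleton parts and the parts with a lift have total weight at most $W(\g')$ in $\g_1$. Any other part has $\ell(P)=3$ and so contains at least three of the five inner neighbours of $v$. Thus there is at most one such part. It satisfies $\deg(P)\le k$, so its weight is at most $2M$ by Lemma~\ref{lem:proper}. Therefore $W(\g)\le W(\g_1)+4M\le7M$, a contradiction.

It follows that $\deg(v)=5$ and $\beta(v)=1$. If $t\ge3$, then $\deg(I(\g)\setminus\{v\})\le k-1$, and~\eqref{eq:ind} gives the contradiction $W(\g)\le M+1$. In each of the next three cases, eliminating $v$ gives a reduct with tip degree $k-1$.
\begin{itemize}
\item If $t=2$, then two of the three inner neighbours are takers or two are givers. Direct all three edges outwards or all inwards accordingly, fix those two, and keep the third.
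\item If $t=1$ and two inner neighbours are takers, direct the edges to them outwards and fix them. Split off the other two edges.
\item If $t=1$ and all four inner neighbours are givers, direct all four edges inwards and fix them.
\end{itemize}
Since every inner vertex is a giver or a taker, only the situation in the statement remains.
\end{proof}

\subsection{Step 4: Moving an edge along a link}

\begin{lemma}\label{lem:walk}
Let $\g\in\KK$ and $\lambda=\lambda(\g)$. If $\lambda=1$, then $W(\g)\le7M$. If $2\le\lambda<\infty$, then $W(\g)\le10M+1+4(\lambda-2)$.
\end{lemma}
\begin{proof}
We use induction on $\lambda$. The claimed bound increases with $\lambda$, so by Lemma~\ref{lem:clean} we may assume that $\g$ is clean and $W(\g)>7M$. Lemma~\ref{lem:local} then gives $\lambda\ge2$.

A minimum link $X$ induces a path. One end $v$ of this path is adjacent to $z$, and the other end is adjacent to $z$ or has degree at least six. Let $y$ be the neighbour of $v$ on the path. By symmetry, $v$ is as described in Lemma~\ref{lem:local}. Let $u$ be the taker among its inner neighbours. We eliminate $v$ so that only the edge $vy$ is kept:
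\begin{itemize}
\item If $y\ne u$, direct $vu$ and $vy$ outwards, fix $vu$, and split off the other two edges.
\item If $y=u$, direct all four edges inwards, and fix the three that come from the givers.
\end{itemize}
In the resulting reduct $\g_1$, the vertex $y$ has a new edge to $z$. The path is induced, so no vertex of $X\setminus\{v\}$ has changed degree. Hence $X\setminus\{v\}$ is a link of $\g_1$.

In case (a) of Lemma~\ref{lem:weight}, induction shows that $W(\g_1)$ is at most the bound for $\lambda-1$. The same is true in case (b), where Lemma~\ref{lem:proper} gives $W(\g_1)\le2M$.

Weight is lost only at $v$ and at no more than three of its neighbours. So $W(\g)\le W(\g_1)+1+3M$, which settles the case $\lambda=2$. If $\lambda\ge3$, then all inner neighbours of $v$ have degree five, as otherwise there would be a link of size two. Hence $W(\g)\le W(\g_1)+4$, as required.
\end{proof}

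\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\g\in\KK$. We may assume that $\g$ is clean and $W(\g)>7M$. Then $G-z$ is $2$-connected, and by Lemma~\ref{lem:local} the tip has $k\ge8$ distinct neighbours, all of degree five. A path between two of them in $G-z$ is a link. So $\lambda=\lambda(\g)$ is finite and at least two, and these neighbours are at pairwise distance at least $\lambda-1$ in $G-z$.

The balls of radius $\rho=\lfloor(\lambda-2)/2\rfloor$ around them are therefore disjoint. For $1\le i\le\rho$, the vertices at distance $i$ from one centre separate it from the other centres, so there are at least two such vertices. Each ball thus has at least $2\rho+1\ge\lambda-2$ vertices. Every inner vertex has weight at least one, so $W(\g)\ge8(\lambda-2)$. Lemma~\ref{lem:walk} now gives
$$W(\g)\le10M+1+\tfrac12W(\g).$$
Hence $W(\g)\le20M+2\le22M=g(k-2)$, which completes the induction. The last assertion of the theorem holds because $d\le5g(d)$ for $d\ge5$.
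\end{proof}

\section{A vertex of degree $\deg(z)-3$: Proving Theorem~\ref{thm:three}}\label{sec:three}
We use the following partial result.

\begin{theorem}[{\'Arnad\'ottir et al.~\cite[Corollary 6.6]{A}}]\label{thm:partial}
Let $\g$ be a good canvas with $k=\deg(z)\ge8$ and an inner vertex $x$ of degree $k-3$. Suppose that some tip preflow does not extend and, among the edges not incident with $x$, directs one towards $z$ and one away from $z$. Then $C(\g)$ is $\{k-3,5\}$ or $\{k-3,5,5,5\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $x$ be the vertex of degree $k-3$. Call a canvas \emph{thin} if, apart from $x$ or its image, it has at most three heavy vertices, all of degree five. By parity, it suffices to prove that $\g$ is thin. Take a counterexample with $|V(G)|+|E(G)|$ minimum.

\begin{claim*}
Let $\g_1$ be a reduct with $\deg_1(x)=k-3$ that has a core $\g'$ smaller than $\g$. Then $\g_1$ is thin. If $\deg_1(z)<k$, then $x$ is its only heavy vertex.
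\end{claim*}
\begin{proof}[Proof of claim]
Let $X$ be the part containing $x$, and let $x'$ be its image. By~\eqref{eq:lift} and Theorem~\ref{thm:old}, $\deg(x')\in\{k-3,k-2\}$.

Suppose that $\deg(x')=k-2$. Then $\deg_1(z)=k$, and $X$ contains all heavy vertices of $\g_1$. The canvas $\g\restriction X^*$ has tip degree $k-1$ or $k$, so it is thin by Theorem~\ref{thm:old} or by minimality. Hence $\g_1$ is thin.

Suppose that $\deg(x')=k-3$. Then $X=\{x\}$ or $\deg(X^*)=k-1$, so $x$ is the only heavy vertex in $X$. If $\deg_1(z)<k$, then $x'$ is the only heavy vertex of $\g'$, and we are done by~\eqref{eq:lift}. Otherwise $\g'$ is thin by minimality. By Observation~\ref{obs:cut}, a part whose image has degree four contains no heavy vertex, and a part whose image has degree five contains at most one, of degree five. So $\g_1$ is thin.
\end{proof}

By the claim and Lemma~\ref{lem:split}(a), $\g$ is clean, say $\psi$-critical. If $x$ and $v$ were the only inner vertices, then simplicity of $G-z$ would give $\deg(v)\le5$, and $\g$ would be thin. So $I(\g)\setminus\{x\}$ contains at least two heavy vertices. Let $t$ be the number of edges from $z$ to this set. Then $x$ has $t-3$ inner neighbours, and Observation~\ref{obs:cut} gives $2t-3=\deg(I(\g)\setminus\{x\})\ge8$. Thus $t\ge6$. By Theorem~\ref{thm:partial} and symmetry, $\psi$ directs all these $t$ edges away from $z$.

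Let $v\ne x$ be a neighbour of $z$. Suppose we reverse $j\in\{1,2\}$ arcs from $z$ to $v$, add $2j$ to $\beta(v)$, and subtract $2j$ from $\beta(z)$. The conditions on the orientation of $G-z$ do not change, so the new canvas is critical for the new preflow. By Theorem~\ref{thm:partial}, it cannot be tame. Hence $\deg(v)=5$ and $\beta(v)\equiv j\pmod 3$. Taking $j=1$ gives $\beta(v)=1$. Then $j=2$ must be unavailable, so $v$ has just one edge to $z$.

Thus $z$ has $t$ distinct neighbours other than $x$, all of degree five and boundary $1$. One of them, say $v$, is not adjacent to $x$. Also, the sum $s$ of $\deg(u)-4$ over all inner vertices $u\ne x$ is at least $t\ge6$.

If $v$ has an inner neighbour $u$ that is a taker, fix an arc from $v$ to $u$. This lowers $s$ by two, and the claim gives $s\le3+2$. Otherwise, all four inner neighbours of $v$ are givers. Eliminate $v$ by directing these four edges inwards and fixing them. This lowers $s$ by five and the tip degree by one, and the claim gives $s=5$. Both cases contradict $s\ge6$.
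\end{proof}

\section{Summing over the census: Proving Theorem~\ref{thm:sum}}\label{sec:sum}
Let $b(\g)$ denote the number of heavy vertices. Let $\gamma$ be a non-decreasing function on the integers $d\ge5$ with $\gamma(6)=0$. For a good canvas with $b(\g)\ge1$, put
$$\Psi_\gamma(\g)=\gamma(\deg(z)-2)-\sum_{d\in C(\g)}\gamma(d).$$
If $b(\g)=1$, then $\Psi_\gamma(\g)\ge0$ by Theorem~\ref{thm:old}.

\begin{lemma}\label{lem:super}
Let $\g_1$ be a reduct from Lemma~\ref{lem:split}, and let $\g'$ be a core of it. Let $P_1,\dots,P_s$ be the parts with at least two heavy vertices, and put $\h_i=\g\restriction P_i^*$. Then
$$\Psi_\gamma(\g)\ge\Psi_\gamma(\g')+\sum_{i=1}^s\Psi_\gamma(\h_i).$$
\end{lemma}
\begin{proof}
The deleted vertex, if any, has degree four or six and contributes nothing to any of the sums. We compare the contribution of each part to $\sum_{d\in C(\g)}\gamma(d)$ with that of its image $p$ in $\g'$.

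The part $P_i$ contributes $\gamma(\deg(P_i^*)-2)-\Psi_\gamma(\h_i)$, which is at most $\gamma(\deg(p))-\Psi_\gamma(\h_i)$ by~\eqref{eq:lift}. A part with one heavy vertex contributes at most $\gamma(\deg(p))$. In both cases $p$ is heavy. A part with no heavy vertex contributes zero, while its image has even degree and contributes at least zero. Summing over the parts proves the lemma.
\end{proof}

Write $\Phi(\g)=\deg(z)-8-\sum_{d\in C(\g)}(d-6)$, which is $\Psi_\gamma(\g)$ for $\gamma(d)=d-6$.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We prove $\Phi(\g)\ge2h(b)$ by induction on the number of vertices. We may assume that $b\ge2$. If $\g$ is clean, then $G-z$ is a $\Z$-reduced graph on $b$ vertices, and Theorem~\ref{thm:jaf} gives
$$\Phi(\g)=2\bigl(3b-4-|E(G-z)|\bigr)\ge2h(b).$$
Otherwise, apply Lemmas~\ref{lem:split}(a) and~\ref{lem:super}. Let $b'$ be the largest of $1,b(\h_1),\dots,b(\h_s)$, so that $b\le b(\g')\,b'$. The function $h$ is non-decreasing and satisfies $h(pq)\le h(p)+h(q)$. By induction, $\Phi(\g)\ge2h(b(\g'))+2h(b')\ge2h(b)$.
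\end{proof}

\section{The density of flow-critical graphs: Proving Theorem~\ref{thm:dens}}\label{sec:dens}

\subsection{Canvases with zero boundary away from the tip}
For the canvases that arise from graphs, the exponential bound on the census can be improved considerably.

\begin{theorem}\label{thm:log}
Let $\g$ be a good canvas with $m$ edges in which every inner vertex of non-zero boundary is adjacent to $z$. Let $\Delta$ be the largest inner degree, and let $q$ be the number of inner vertices of degree five. Then
$$b(\g)\le512\,(\deg(z)-\Delta+q)\log m.$$
\end{theorem}

Fix $m\ge6$. Let $\ZZ$ be the class of good canvases with at most $m$ edges and at least two heavy vertices, in which every inner vertex of non-zero boundary is adjacent to $z$. Put $L=2\log m$ and $f(t)=t\log t$, with $f(0)=0$. On the integers from $0$ to $2m$, consecutive values of $f$ differ by at most $L$. We use $\Psi=\Psi_\gamma$, where
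$$\gamma(5)=-2L,\qquad\gamma(d)=f(d-6)+L(d-6)\quad\text{for }d\ge6.$$
For $\g\in\ZZ$, let $x$ be an inner vertex of maximum degree, and put $\delta=\deg(z)-\deg(x)$. Let $\varepsilon(v)=\max\{\deg(v)-6,0\}$, and let $\eta$ be the sum of $\varepsilon(v)$ over the inner vertices $v\ne x$.

\begin{lemma}\label{lem:psi}
Every $\g\in\ZZ$ satisfies $\max\{2L,\ \eta,\ \delta+q\}\le\Psi(\g)\le2L(\delta+q)$.
\end{lemma}
\begin{proof}
We have $\deg(z)\ge8$, and $\Phi=\Phi(\g)\ge2$ by Theorem~\ref{thm:sum}. Put $T=\deg(z)-8+q$, so that $T=\Phi+\varepsilon(x)+\eta$ and $T\le2m$. Summing over inner vertices,
\begin{align*}
\Psi(\g)&=L\Phi+f(\deg(z)-8)+Lq-\sum_v f(\varepsilon(v))\ \ge\ L\Phi+f(T)-\sum_v f(\varepsilon(v))\\
&=L\Phi+\Phi\log T+\sum_{v:\,\varepsilon(v)>0}\varepsilon(v)\log\frac{T}{\varepsilon(v)}\ \ge\ 2L+\Phi+\eta.
\end{align*}
The last step uses $\varepsilon(v)\le T/2$ for $v\ne x$. Since $\Phi+\eta=T-\varepsilon(x)\ge\delta+q-3$, the lower bound follows. For the upper bound,
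$$\Psi(\g)\le\gamma(\deg(z)-2)-\gamma(\max\{\deg(x),6\})+2Lq\le2L(\delta+q).\qedhere$$
\end{proof}

When Lemma~\ref{lem:super} is applied to $\g\in\ZZ$, we call those of $\g',\h_1,\dots,\h_s$ that have at least two heavy vertices the \emph{pieces}. There is at least one piece. The pieces belong to $\ZZ$, have fewer vertices than $\g$, and their values of $\Psi$ sum to at most $\Psi(\g)$.

Each heavy vertex of $\g_1$ is represented by a distinct heavy vertex of a piece: by itself if it lies in some $P_i$, and otherwise by its image in $\g'$. In the latter case $\g'$ is a piece, since $\g_1$ has at least two heavy vertices. A neighbour of the tip is represented by a neighbour of the tip.

\begin{lemma}\label{lem:anch}
If $\g\in\ZZ$, then the number $a(\g)$ of heavy neighbours of $z$ is at most $17\Psi(\g)$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. If $\g$ is not clean or has a plain vertex, apply Lemma~\ref{lem:split}. No heavy neighbour of $z$ is deleted, so the bound follows by summing over the pieces.

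Otherwise, every inner vertex not adjacent to $z$ has degree at least seven. Let $Y$ be the set of inner neighbours of $x$, and put $d=|Y|$. Exactly $d+\delta$ edges at $z$ avoid $x$, so there are at most $d+\delta+\eta$ inner vertices other than $x$. At most $\delta+\eta$ of them lie outside $Y$, and their degrees sum to at most $6\delta+7\eta$. From the degree sum of $Y$, subtract the edges to $x$, to $z$, and to these vertices. This gives
$$2|E(G[Y])|\ge(6d-q)-d-(d+\delta)-(6\delta+7\eta)=4d-q-7\delta-7\eta.$$
Even wheels are $\Z$-connected~\cite{DXY} and $G-z$ is $\Z$-reduced, so $G[Y]$ has no even cycle. Its blocks with edges are then single edges and odd cycles, and so $2|E(G[Y])|\le3d$. Hence $d\le q+7\delta+7\eta$. By Lemma~\ref{lem:psi},
$$a(\g)\le1+d+\delta+\eta\le1+8(\delta+q)+8\eta\le17\Psi(\g).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The case $b(\g)\le1$ is immediate from Theorem~\ref{thm:old}. By Lemma~\ref{lem:psi}, it suffices to prove that $b(\g)\le128\Psi(\g)-L$ for $\g\in\ZZ$. We use induction on the number of vertices. If $\g$ is not clean, apply Lemma~\ref{lem:split}(a) and sum over the pieces. So suppose that $\g$ is clean.

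Let $U$ be the set of plain vertices other than $x$. Every inner vertex outside $U\cup\{x\}$ is adjacent to $z$ or has degree at least seven. So there are at most $a(\g)+\eta$ such vertices, and their degrees sum to at most $6a(\g)+7\eta$. If $|U|\le6a(\g)+7\eta$, then Lemmas~\ref{lem:psi} and~\ref{lem:anch} give
$$b(\g)\le7a(\g)+8\eta+1\le127\Psi(\g)+1\le128\Psi(\g)-L.$$

Suppose instead that $|U|>6a(\g)+7\eta$. Each vertex of $U$ has at least five inner neighbours other than $x$, so $G[U]$ has average degree greater than four. It therefore has a subgraph of minimum degree at least three, and hence a cycle of length at most $2\log|U|\le L$.

Apply Lemma~\ref{lem:split}(b) at a vertex of this cycle, pairing the two cycle edges. If the reduct is its own core, then it is a clean member of $\ZZ$ with the same value of $\Psi$ and a shorter cycle of plain vertices, and we repeat. A good canvas has no parallel edges between inner vertices. So after at most $L$ steps we reach a reduct that is not its own core.

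All inner vertices of this reduct are heavy. Thus there are at least two pieces: the core, and one for each part of size at least two. We have deleted at most $L$ heavy vertices, so induction gives $b(\g)\le L+128\Psi(\g)-2L$.
\end{proof}

\subsection{From canvases to graphs}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
The graph $G$ has minimum degree at least three. Indeed, a vertex of degree one survives the contraction of some edge, and contracting an edge at a vertex of degree two cannot create a flow. Also, $G$ is not Eulerian, so $n_4<n$.

Following~\cite[Section 7]{A}, add a tip $z$, with two arcs to each vertex of degree three and one arc to each vertex of degree five. Let $\psi$ consist of these arcs, and let $\beta$ be their outdegree minus their indegree. We obtain a tame canvas $\g$ with $n-n_4$ heavy vertices, in which $\psi$ does not extend. Let $\g'$ be a $\psi$-critical contraction.

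Contracting any edge of $G$ creates a flow, so the parts are independent sets. Hence $\g'$ has $|E(G)|$ edges avoiding $z$, and each part of size at least two has degree at least eight. Thus $\g'$ is good. Its inner vertices of non-zero boundary are adjacent to $z$.

(a) Let $\g'$ have $n'_4$ inner vertices of degree four and $b'$ heavy vertices. Theorem~\ref{thm:sum} for $\g'$ can be rewritten as
$$|E(G)|\le2n'_4+3b'-4-h(b').$$
Contracting a part $P$ with $|P|\ge2$ and $b_P$ heavy vertices lowers the quantity $2n_4+3(n-n_4)$ by $2|P|+b_P-3>b_P$. Let $b''$ be the largest number of heavy vertices in a part. Then $2n'_4+3b'\le3n-n_4-h(b'')$. Since $n-n_4\le b'b''$, we have $h(b')+h(b'')\ge h(n-n_4)$, and the bound follows. If $n\ge7$ and $n_4\ge1$, then $n_4+h(n-n_4)\ge4$, which gives $|E(G)|\le3n-8$.

(b) Put $D=3n-|E(G)|$, so that $D>n_4$ by (a). Let $\Delta$ and $q$ be as in Theorem~\ref{thm:log}, for $\g$. At most one inner vertex of $\g$ has degree greater than six, so
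$$2D=\deg(z)+\sum_{v\in I(\g)}(6-\deg(v))\ge\deg(z)-\Delta+q.$$
Passing to $\g'$ does not decrease $\Delta$ or increase $q$. Moreover, $\g'$ has at most $5n\le n^2$ edges. Theorem~\ref{thm:log} therefore gives $b'\le2048D\log n$. From the proof of (a), $3n-D\le3(n'_4+b')$, and $n'_4\le n_4<D$. Hence
$$n\le\tfrac43D+2048D\log n\le2050D\log n.\qedhere$$
\end{proof}

\section{Conclusion}
The three conjectures of~\cite{A} on censuses hold for good canvases, apart from the unavoidable exception at tip degree six in one of them. We have not tried to optimize the constants, and we do not expect the exponential growth in Theorem~\ref{thm:main} to be necessary.

\begin{conjecture}
There is a constant $c$ such that every good canvas satisfies $\sum_{d\in C(\g)}d\le c\deg(z)$.
\end{conjecture}

We also do not know whether the logarithm in Theorem~\ref{thm:dens}(b) can be removed. Conjecture~\ref{conj:li} remains open. By Theorems~\ref{thm:jaf} and~\ref{thm:dens}, a counterexample has exactly $3n-7$ edges and no vertex of degree four. With at most finitely many exceptions, it also has at least two vertices of degree greater than six.

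\end{document}
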